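# A computational gap for stochastically transitive matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Chatterjee's nonparametric Bradley–Terry model, the $n\times n$ matrix of winning probabilities can be estimated with squared Frobenius error $\tilde O(n)$ by exhaustive search. The best known polynomial-time rate is $n^{7/6}$, and a statistical–computational gap has long been conjectured. We prove this conjecture in the low-degree polynomial model: estimators of degree $n^{\varepsilon/12}$ have error at least $n^{1+1/186-\varepsilon}$. We also show that $7/6$ is not the computational exponent, by giving a polynomial-time estimator with error $\tilde O(n^{17/16})$. Both results also hold for bivariate isotonic matrices with two unknown permutations.

## 1. Introduction

A matrix $M\in[0,1]^{n\times n}$ with $M_{ij}+M_{ji}=1$ is *strongly stochastically transitive* (SST) if the $n$ players can be ordered so that $M_{ik}\ge M_{jk}$ for all $k$ whenever $i$ is stronger than $j$. The order is unknown. Each pair plays one independent game, which $i$ wins against $j$ with probability $M_{ij}$. This is the nonparametric Bradley–Terry model of Chatterjee [1].

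In the related *bi-isotonic model*, $M\in[0,1]^{n_1\times n_2}$ with $n_1,n_2\le n$, and $M$ becomes nondecreasing in both indices after unknown permutations of its rows and columns. We observe a matrix $Y$ with independent entries in $[0,1]$ and mean $M$.

In both models the risk is $\mathbb E\|\hat M-M\|_F^2$.

### Previous results

The minimax risk is $n$ up to logarithmic factors [2, 4]. The known estimators that attain it search over permutations. The polynomial-time rates are as follows, up to logarithmic factors (a factor $n^{o(1)}$ in [5]).

| Source | Risk |
|---|---|
| Chatterjee [1], by singular value thresholding | $n^{7/4}$ |
| Shah, Balakrishnan, Guntuboyina and Wainwright [2]; Chatterjee and Mukherjee [3] | $n^{3/2}$ |
| Mao, Pananjady and Wainwright [4] | $n^{5/4}$ |
| Liu and Moitra [5]; Pilliat, Carpentier and Verzelen [6] | $n^{7/6}$ |

It has been conjectured that the rate $n$ cannot be reached efficiently; see [4, 6, 8] and the survey [9]. In three neighbouring problems there is no such gap: when one permutation is known [5, 7], when monotonicity is assumed in only one direction [6], and when $M$ takes boundedly many values [8]. Hardness was known for adaptation to special subclasses [10]. To my knowledge, no computational lower bound above the minimax rate was known for the worst-case risk.

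### New results

**Theorem 1.** Let $0<\varepsilon<1/186$ and $n\ge n_0(\varepsilon)$. There is a prior on $n\times n$ SST matrices under which every estimator whose entries are polynomials of degree at most $n^{\varepsilon/12}$ in the game outcomes satisfies
$$\mathbb E\|\hat M-M\|_F^2\ \ge\ n^{1+1/186-\varepsilon}.$$
This remains true for any fixed schedule with at most $n^{\varepsilon/12}$ games per pair. The same bound holds in the bi-isotonic model with Bernoulli observations.

**Theorem 2.** In both models there is a randomized polynomial-time estimator such that, for every $M$,
$$\mathbb E\|\hat M-M\|_F^2\ \le\ C\,n^{17/16}(\log n)^C,$$
where $C$ is an absolute constant.

Theorem 2 needs only one observation per entry. It also applies when each entry is observed with a known constant probability $p$, because replacing missing entries by zero gives data with mean $pM$.

Theorem 1 is unconditional, but it concerns a restricted class of estimators. Low-degree polynomials are a standard model for the computational complexity of estimation [9, 11]. They do not capture every efficient algorithm on every problem [16], so the theorem is evidence, not proof, of hardness for all polynomial-time algorithms. The exponents in the two theorems do not match, and I do not claim that either is optimal.

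Sections 2 and 3 are independent and use separate notation. Throughout, $C$ and $c$ are positive absolute constants that may change from line to line.

## 2. The lower bound

### 2.1 The idea

We cut the matrix into $r\times r$ blocks whose levels increase in steps of order $h\asymp 1/r$. In a hidden fraction $\theta$ of the blocks, we raise the top $\alpha\times\alpha$ corner by $h$ and lower the opposite corner by $h$.

The corners have total squared size of order $n\cdot(nh^2\alpha^2\theta)$. The factor in parentheses is also the squared signal-to-noise ratio for recognizing an extreme row from its sum over the hidden blocks. So a loss larger than $n$ requires the set of blocks to stay hidden.

Covariances within rows would normally reveal this set. We add small *monotone* perturbations that make these covariances exactly independent of it. Odd moments vanish by symmetry, and fourth moments are too weak to help. Moment matching is a familiar source of hardness [15]. The new point is that it can be done under the shape constraint.

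### 2.2 The prior

Set
$$r=\lceil n^{5/93+\varepsilon/20}\rceil,\quad m=\Big\lfloor \frac n{2r}\Big\rfloor,\quad h=\frac1{40r},\quad \theta=r^{-1/2},\quad \alpha=r^{-8},\quad \gamma=200\,r^{-5/2}.$$
Then $\gamma=200\,\alpha^{1/4}\theta$. Put $N=m\alpha^2\asymp nr^{-17}$. For large $n$,
$$N\ge1,\qquad N^{5/4}h^2\le C\,(nr^{-93/5})^{5/4}\le n^{-\varepsilon}.\tag{1}$$

Give $[-1,1]$ the uniform probability measure, with inner product $\langle\cdot,\cdot\rangle$. Define
$$s(z)=\operatorname{sign}(z)\,\mathbf 1\{|z|>1-2\alpha\},$$
$$w(z,z')=\mathbf 1\{s(z)=s(z')=1\}-\mathbf 1\{s(z)=s(z')=-1\}.$$
The function $w$ is nondecreasing in each variable. It satisfies $w(-z,-z')=-w(z,z')$ and $\mathbb E_{z'}w(z,z')=\alpha s(z)$.

**Lemma 3.** There are odd nondecreasing functions $\phi_{J,t}$, for $J\in[r]$ and $t\in\{0,1\}$, with $|\phi_{J,t}|\le2\alpha\gamma$, such that the functions $R_{J,t}=t\alpha s+\phi_{J,t}$ satisfy
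$$\langle R_{J,t},R_{J',t'}\rangle=a_0+a_1\mathbf 1\{(J,t)=(J',t')\}.$$
The numbers $a_0,a_1$ do not depend on the indices.

*Proof.* For $k\le2r$, choose a unit vector $\psi_k$ in the span of $\sin(\pi lz)$, $l\in\{3k-2,3k-1,3k\}$, that is orthogonal to both $z$ and $s$. The $\psi_k$ are odd and orthonormal, and $|\psi_k'|\le48r$. Let $\bar\psi=r^{-1}\sum_{k\le r}\psi_k$.

Let $\tilde s=s-\beta z$ be the component of $s$ orthogonal to $z$. Then $0\le\beta\le6\alpha$ and $\nu:=\|\tilde s\|\le\sqrt{2\alpha}$. Put
$$e_{J,1}=\tilde s+\nu\sqrt r\,(\psi_J-\bar\psi),\qquad e_{J,0}=\nu\sqrt r\,\psi_{r+J}.$$
Since $\langle\psi_J-\bar\psi,\psi_{J'}-\bar\psi\rangle=\mathbf 1\{J=J'\}-1/r$, these $2r$ functions are pairwise orthogonal and have squared norm $\nu^2r$. They are also orthogonal to $z$.

Define $\phi_{J,t}=\alpha(\gamma z+e_{J,t}-ts)$. Then $R_{J,t}=\alpha(\gamma z+e_{J,t})$, which gives the stated inner products. The function $e_{J,t}-ts$ is odd and smooth, and its derivative is at most $6\alpha+96\sqrt{2\alpha}\,r^{3/2}\le\gamma$ in absolute value. Hence $0\le\phi_{J,t}'\le2\alpha\gamma$. ∎

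Take $rm$ rows and $rm$ columns, each divided into $r$ known groups of size $m$. Give every row $i$ and every column $j$ an independent uniform label $z_i$ or $z_j$ in $[-1,1]$. Independently, let $\sigma_{IJ}$, for $I,J\in[r]$, be i.i.d. Bernoulli$(\theta)$. For $i$ in group $I$ and $j$ in group $J$, set
$$X_{ij}=\sigma_{IJ}\,w(z_i,z_j)+\phi_{J,\sigma_{IJ}}(z_i)+\phi_{I,\sigma_{IJ}}(z_j),$$
$$M_{ij}=\tfrac12+h\big(4(I+J)+X_{ij}\big).$$
Since $|X_{ij}|\le2$, all entries of $M$ lie in $[1/2,3/4]$. If rows and columns are ordered first by group and then by label, $M$ is nondecreasing in both indices.

We use two further properties.

**(P1)** Given $\sigma$, reversing the signs of all labels preserves their law and reverses the sign of every $X_{ij}$ and every $w(z_i,z_j)$.

**(P2)** For two distinct entries in the same row or the same column, the conditional covariance given $\sigma$ does not depend on $\sigma$.

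To prove (P2), note that $\mathbb E[X_{ij}\mid\sigma,z_i]=R_{J,\sigma_{IJ}}(z_i)$. For $j\ne j'$, Lemma 3 therefore gives
$$\operatorname{Cov}(X_{ij},X_{ij'}\mid\sigma)=a_0+a_1\mathbf 1\{J=J'\}.$$
The argument for columns is the same.

### 2.3 Reduction to cumulants

The joint cumulant of $Z_1,\dots,Z_q$ is
$$\kappa(Z_1,\dots,Z_q)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\mathbb E\prod_{i\in B}Z_i,\tag{2}$$
where $\pi$ ranges over partitions of $[q]$. The absolute values of the coefficients sum to at most $q^q$. Cumulants are multilinear. They vanish if the variables split into two independent nonempty families, and in particular if $q\ge2$ and one variable is constant.

The next bound is due to Schramm and Wein [11]. We include a short proof by a dual certificate, in the style of [12].

**Lemma 4.** Let $x$ and $(\mu_e)$ be finitely many bounded random variables with $\mu_e\in[1/2,3/4]$. Given them, let $Y_e\sim\text{Bernoulli}(\mu_e)$ be independent. Every polynomial $f$ of degree at most $D$ satisfies
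$$\mathbb E(f(Y)-x)^2\ge\mathbb Ex^2-\sum_{|G|\le D}8^{|G|}\kappa_G^2,\qquad \kappa_G=\kappa\big(x,(\mu_e)_{e\in G}\big).$$

*Proof.* Write $Y_e=\mathbf 1\{U_e\le\mu_e\}$ with independent uniform $U_e\in[0,1]$. Put $\xi_e=4\cdot\mathbf 1\{U_e\le1/4\}-4\cdot\mathbf 1\{U_e>3/4\}$. Then $\mathbb E\xi_e=0$, $\mathbb E\xi_e^2=8$ and $\mathbb E[\xi_eY_e\mid\mu]=1$.

Let a set in the exponent denote a product over that set, and let $u=\sum_{|G|\le D}\kappa_G\xi^G$. For $|S|\le D$,
$$\mathbb E[uY^S]=\sum_{G\subseteq S}\kappa_G\,\mathbb E\mu^{S\setminus G}=\mathbb E[x\mu^S]=\mathbb E[xY^S].$$
The middle equality is the expansion of a moment into cumulants, grouped by the block containing $x$. We may take $f$ multilinear, so $\mathbb E[xf]=\mathbb E[uf]$. Therefore $\mathbb E(f-x)^2\ge\mathbb Ex^2-\mathbb Eu^2$, and $\mathbb Eu^2$ is the stated sum. ∎

### 2.4 The cumulants of the prior

Fix an entry $(i_0,j_0)$, in groups $(I_0,J_0)$, and let $x=\sigma_{I_0J_0}w(z_{i_0},z_{j_0})$. Then $\mathbb Ex=0$ and $\mathbb Ex^2=2\theta\alpha^2$.

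View a set $G$ of $k\ge1$ observations as a bipartite multigraph on the rows and columns. Form $G^+$ by adding a *root edge* $*$ from $i_0$ to $j_0$, and put $X_*=x$. Then
$$\kappa_G=h^k\kappa(X_e:e\in G^+).$$

**Lemma 5.** Suppose $G^+$ has $v$ vertices, which meet $g$ groups, counting both row groups and column groups. Then $\kappa_G=0$ unless $v-2\le5k/4$. In all cases,
$$|\kappa_G|\le(Ck)^{3k}h^k\alpha^v\theta^{g-1}.$$

*Proof.* For a set $B$ of edges, let $v(B)$ be its number of vertices and let $\kappa_\sigma(B)$ be the conditional cumulant of $(X_e)_{e\in B}$ given $\sigma$. We use the law of total cumulance [13], which was applied to low-degree bounds in [14]:
$$\kappa(X_e:e\in G^+)=\sum_\pi\kappa\big(\kappa_\sigma(B):B\in\pi\big).\tag{3}$$
The sum is over partitions of the edges of $G^+$.

*Step 1: which partitions contribute.* Consider a nonzero term of (3). Every block is connected, by independence of the labels. Every block has an even number of edges, by (P1).

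A block without the root cannot be a two-edge path on three vertices. Indeed, $\kappa_\sigma(B)$ would then be constant by (P2), and $\pi$ has at least two blocks. So every block without the root is either a pair of parallel edges or has at least four edges. In both cases $v(B)\le5|B|/4$.

If the root block has $k_0$ other edges, it has at most $k_0+2$ vertices. Summing over blocks gives $v-2\le5k/4$.

*Step 2: one block.* Write $X_e=\sigma_ew_e+b_e$, where $b_*=0$ and $|b_e|\le4\alpha\gamma$. Expand $\kappa_\sigma(B)$ by multilinearity. Consider the term in which the edges of $S\subseteq B$ take the summand $\sigma_ew_e$.

A factor $w_e$ vanishes unless both of its endpoints satisfy $s(z)\ne0$. This has probability $2\alpha$ for each vertex. So every product of moments in (2) is at most
$$(2\alpha)^{v(S)}(4\alpha\gamma)^{|B\setminus S|}\prod_{e\in S}\sigma_e$$
in absolute value.

If $S\ne\emptyset$, connectivity gives $v(S)+|B\setminus S|\ge v(B)$. The same inequality holds if $S=\emptyset$ and $B$ is a parallel pair. In the remaining nonzero case, $S=\emptyset$ and $|B|\ge4$. Then $|B|\ge v(B)-1$, and the missing factor $\alpha$ comes from $\gamma^{|B|}\le\alpha(200\theta)^{|B|}$. Summing over $S$ gives
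$$|\kappa_\sigma(B)|\le(C|B|)^{|B|}\,\alpha^{v(B)}\prod_{e\in B}(\sigma_e+\theta).\tag{4}$$

*Step 3: averaging over $\sigma$.* Contract each group to a single vertex. If the contracted graph is disconnected, the $X_e$ split into two independent families and $\kappa_G=0$. Otherwise the edges of $G^+$ involve at least $g-1$ distinct variables $\sigma_{IJ}$.

For $t\ge1$ we have $\mathbb E(\sigma_{IJ}+\theta)^t\le2^t\theta$. Also $\sum_{B\in\pi}v(B)\ge v$. Put $q=k+1$. By (2) and (4), each term of (3) is at most $q^q(Cq)^q\alpha^v\theta^{g-1}$ in absolute value. There are at most $q^q$ terms, and $q^q\le(4k)^k$. ∎

### 2.5 Proof of Theorem 1

Let $D=n^{\varepsilon/12}$, and suppose each entry is observed at most $D$ times. The number of sets $G$ with given $(k,v,g)$ is at most
$$(2r)^{g-2}(gm)^{v-2}(Dv^2)^k,$$
by choosing the additional groups, then the additional vertices, then the edges.

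Only $g\le v\le2+5k/4$ contributes. Since $r\theta^2=1$ and $m\alpha^2=N$, Lemma 5 and (1) give, for large $n$,
$$\sum_{|G|\le D}8^{|G|}\kappa_G^2\le\alpha^4\theta^2\sum_{1\le k\le D}\big(Ck^{10}D\,N^{5/4}h^2\big)^k\le\alpha^4\theta^2\sum_{k\ge1}\big(Cn^{-\varepsilon/12}\big)^k\le\alpha^4\theta^2 .$$

By Lemma 4, every polynomial $f$ of degree at most $D$ has $\mathbb E(f-x)^2\ge\theta\alpha^2$. Moreover $|X_{i_0j_0}-x|\le4\alpha\gamma\le\alpha\sqrt\theta/2$. Hence $\mathbb E(f-X_{i_0j_0})^2\ge\theta\alpha^2/4$. Rescaling and summing over entries gives
$$\mathbb E\|\hat M-M\|_F^2\ge\tfrac14(rm)^2h^2\theta\alpha^2\ge c\,n^2r^{-37/2}\ge c\,n^{1+1/186-37\varepsilon/40}.$$
This proves the bi-isotonic statement.

For the SST model, regard the rows and columns as $2rm$ distinct players. Row player $i$ beats column player $j$ with probability $M_{ij}\ge1/2$. The remaining $n-2rm$ players surely lose to all of these. Games within each of the three classes are fair.

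This matrix is SST. Row players are strongest, in their monotone order. Column players come next, in reverse monotone order, and the remaining players come last. All games other than row-versus-column games are independent of the prior and of the row-versus-column outcomes. Conditioning on them does not increase the degree of an estimator, so the same bound applies. ∎

## 3. The algorithm

We maintain ordered groups of rows and of columns, and repeatedly cut each group into a lower part, a core and an upper part. Trisection, localization of the relevant columns, and spectral choice of comparison directions come from [5–7].

There are two main new ingredients. Proposition 7 uses all leading eigenspaces to separate small sets of extreme rows. Proposition 8 combines the resulting row and column guarantees to control the corners of blocks.

### 3.1 Conventions

We first treat the bi-isotonic model, and we may assume that $n$ is large. Put $L=\lceil\log_2n\rceil$ and $\eta=L^{-3}$. Let $\ell$ be the power of two in $[n^{1/16},2n^{1/16})$. Write $a\lesssim b$ for $a\le CL^Cb$.

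Fix true monotone orders of the rows and columns. Inequalities between indices refer to these orders, which the algorithm does not know. The *depth* of a row in a set is the smaller of its ranks from the top and from the bottom, counted from 1. *Oscillation* means maximum minus minimum.

An event holds *whp* if its conditional probability given the past is at least $1-n^{-10}$, provided all earlier such events hold. We use at most $n^2$ such events and work on their intersection. The final estimate is clipped to $[0,1]$, so the complement contributes negligibly to the risk.

Initially all rows and columns are *unread*. The algorithm keeps an ordered list of disjoint *groups* of unread rows, starting with a single group, and a similar list for columns. There are two ways to leave a group.

- To *sample rows*, select each unread row independently with probability $\eta$ and inspect the selected rows. They cease to be unread and leave their groups.
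- A row may be *dropped*. It then leaves its group but stays unread.

Columns are treated in the same way. The state never depends on an entry whose row and column are both unread. Given the past, these entries are therefore independent with their original laws.

### 3.2 Trisection

A *test* is a nonnegative vector of norm at most one that is supported on unread columns and determined by the past.

**Lemma 6.** Suppose some row groups $I$ are each given at most $n^3$ tests. Using one column sample, we can replace each such $I$ by a lower group, a *core* and an upper group. Each row is dropped with probability at most $8\eta$, whatever the data. Whp:

1. the three groups are correctly ordered;
2. the lower and upper groups have size at most $|I|/2$;
3. for every test $w$ of $I$, and all rows $i\le i'$ between the extreme rows of the core (inclusive),
$$\langle w,M_{i'}-M_i\rangle\le\Lambda:=CL/\eta^2 .$$

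*Proof.* Let $\hat a_w(i)=\sum_{j\text{ sampled}}w_jY_{ij}$, and define $a_w(i)$ in the same way from $M$. By Hoeffding's inequality, whp all these differ by at most $L$.

Let $\hat c_w$ be the $\lceil|I|/2\rceil$-th smallest of the $\hat a_w(i)$, $i\in I$, and set
$$\hat S(i)=\max_w(\hat a_w(i)-\hat c_w)_+-\max_w(\hat c_w-\hat a_w(i))_+ .$$
Define $S$ in the same way from the $a_w$. Then $S$ is nondecreasing, it vanishes at the true median row, and $|\hat S-S|\le4L$.

Draw $\tau$ uniformly from $[L/\eta,2L/\eta]$. Drop the rows with $\big||\hat S(i)|-\tau\big|\le4L$. Divide the others according to whether $\hat S<-\tau$, $|\hat S|<\tau$ or $\hat S>\tau$. For these rows $S$ satisfies the same inequality as $\hat S$, which proves 1 and 2.

It also gives $a_w(i')-a_w(i)\le2\tau$ in the core. This difference is a sum over the sample of numbers in $[0,1]$. By Chernoff's bound, whp it is at least $\frac\eta2\langle w,M_{i'}-M_i\rangle-CL$ for all $w$ and all $i\le i'$. Together with monotonicity, this proves 3. ∎

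### 3.3 Refinement

A *dictionary* of size $r$ and width $s$ is a family of $r$ disjoint column sets $P$, each with at most $2s$ elements. The *profile* of row $i$ is the vector $A_i\in\mathbb R^r$ with
$$A_{iP}=(2s)^{-1/2}\sum_{j\in P\text{ unread}}M_{ij}.$$
For $i\le i'$, the vector $A_{i'}-A_i$ is nonnegative, and its coordinates can only decrease as columns are read. Any nonnegative unit vector $v\in\mathbb R^r$ gives a test $w$ with $\langle w,M_i\rangle=\langle v,A_i\rangle$.

**Proposition 7.** Suppose each row group is given $O(L^2)$ dictionaries. Using $L+3$ row samples and $L+3$ successive trisections of the cores, we can reduce each group $I$ to a core $I'$ with the following property, whp.

Take any dictionary of $I$ and any integer $m\le n$ with $|I|<2m$. Put $E=\sqrt{mr}+r+m/\sqrt s$. If $i$ and $i'$ both have depth at least $a$ in $I'$, then
$$\|A_{i'}-A_i\|_1\lesssim\sqrt r,\qquad \|A_{i'}-A_i\|_2^2\lesssim\min\Big\{\sqrt r,\ \frac Ea+\Big(\frac ma\Big)^{1/5}\Big\}.\tag{5}$$

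These bounds persist if rows later leave $I'$ or more columns are read. A group with no dictionary is its own core.

*Proof.* **The procedure.** Start with core $I$ and repeat the following iteration $L+3$ times.

Sample rows, and let $R$ be the set of sampled rows of the current core. Let $\Pi$ be the centering projection on $\mathbb R^R$. For each dictionary, let $\hat A$ be the matrix of profiles of $R$ computed from $Y$, and form
$$\hat G=\hat A^\top\Pi\hat A-\operatorname{diag}_P\Big(\frac1{2s}\sum_{j\in P\text{ unread}}\|\Pi Y_{Rj}\|^2\Big).$$
Take $\hat G=0$ if $R$ is empty. For $1\le k\le r$, let $Q_k$ be the projection onto the top $k$ eigenvectors of $\hat G$, and let $Q_0=0$.

Trisect the core using, for all dictionaries and all $k\ge1$ and $P$, the unit vectors
$$\frac{|Q_ke_P|}{\|Q_ke_P\|}\qquad\text{and}\qquad k^{-1/2}\big(\|Q_ke_{P'}\|\big)_{P'} .$$
Here $e_P$ is a coordinate vector, absolute values are entrywise, and zero vectors $Q_ke_P$ are omitted.

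**Step 1: what the tests give.** Fix a dictionary. Let $\Delta=A_{i'}-A_i\ge0$, for rows $i\le i'$ between the extreme rows of the new core. By Lemma 6,
$$\|Q_k\Delta\|^2=\sum_P\Delta_P\langle Q_ke_P,\Delta\rangle\le\Lambda\sum_P\Delta_P\|Q_ke_P\|\le\Lambda^2\sqrt k.\tag{6}$$
The tests with $k=r$ give
$$\|\Delta\|_\infty\le\Lambda,\qquad\|\Delta\|_1\le\Lambda\sqrt r,\qquad\|\Delta\|^2\le\Lambda^2\sqrt r.\tag{7}$$
It remains to prove the bound in (5) that involves $a$.

**Step 2: accuracy of $\hat G$.** Consider any iteration after the first. Let $A$ be the true profile matrix of $R$, and let $G=A^\top\Pi A$. We claim that whp
$$\tfrac12G-E'\,\mathrm{Id}\preceq\hat G\preceq\tfrac32G+E'\,\mathrm{Id},\tag{8}$$
for a fixed number $E'$ with $E\le E'\lesssim E$.

Condition on $R$. The matrix $W=\hat A-A$ has independent centered sub-Gaussian entries with bounded parameter. There are three errors to control.

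*The quadratic term.* For a fixed unit vector $v$, the Hanson–Wright inequality [17] shows that $\|\Pi Wv\|^2$ is within $C(\sqrt{mu}+u)$ of its mean with probability at least $1-2e^{-u}$. A net of size $9^r$ then gives
$$\|W^\top\Pi W-\mathbb EW^\top\Pi W\|\lesssim\sqrt{mr}+r.$$

*The cross term.* Let $\Theta$ project onto the column space of $\Pi A$, which has dimension at most $r$. A net argument gives $\|\Theta W\|^2\le C(r+L)$. For unit $v$,
$$2|v^\top A^\top\Pi Wv|\le\tfrac12v^\top Gv+2\|\Theta W\|^2.$$

*The diagonal correction.* Its expectation is $\mathbb EW^\top\Pi W$ plus the diagonal matrix with entries $(2s)^{-1}\sum_j\|\Pi M_{Rj}\|^2$. Let $d\in[0,1]^{n_2}$ be the difference between the extreme rows of $R$. By (7) for the previous iteration, these entries are at most
$$\frac{2m}{2s}\sum_{j\in P\text{ unread}}d_j\le\frac{2m\Lambda}{\sqrt{2s}}.$$
Each entry of the correction depends on at most $4ms$ observations, and changing one of them changes it by at most $1/s$. By McDiarmid's inequality, whp it is within $C\sqrt{mL}$ of its mean.

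Together these bounds prove (8).

**Step 3: eigenvalue decay.** Let $\Gamma=\operatorname{tr}G$. We claim that the $k$-th largest eigenvalue satisfies
$$\lambda_k(G)\le CL^2\Gamma/k^2.\tag{9}$$

Pair the $a$ lowest rows of $R$ with the $a$ highest. By monotonicity, this shows that the profiles of rows of depth at least $a$ have squared diameter at most $2\Gamma/a$.

Fix an integer $b\ge1$. For each power of two $a$, the rows of depth in $[a,2a)$ form at most two runs of at most $a$ consecutive rows. Cut each run into at most $b$ segments of at most $\lceil a/b\rceil$ rows. Nonnegative vectors satisfy $\|u\|^2+\|u'\|^2\le\|u+u'\|^2$, so the squared diameters of the segments of a run sum to at most $2\Gamma/a$.

Replace each profile by the first one in its segment. The squared error is at most $2\Gamma/b$ per run. Thus $\Pi A$ has an approximation of rank at most $CLb$ with squared Frobenius error at most $CL\Gamma/b$. Taking $b=\lfloor k/(2CL)\rfloor$ proves (9) for $k\ge2CL$. For smaller $k$, (9) is trivial.

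**Step 4: one iteration.** Let $I_t$ be the core after iteration $t$. Let $\Gamma_t$ be the sum of squared distances of its profiles from their mean. We claim that for $t\ge1$, for every $\lambda\ge2E'$, and for rows $i<i'$ of depth at least $a$ in $I_{t+1}$,
$$\|A_{i'}-A_i\|^2\lesssim(\Gamma_t/\lambda)^{1/4}+\lambda/a.\tag{10}$$
It suffices to prove this for the profiles at the start of iteration $t+1$. If $a\le CL/\eta$, it follows from (7), because $\sqrt r\le E\le\lambda$. So assume that $a$ is larger.

Let $k$ be the number of eigenvalues of $\hat G$ above $\lambda$. By (8), the quadratic form of $G$ is at least $\lambda/3$ on unit vectors in the range of $Q_k$. It is at most $3\lambda$ on unit vectors in the orthogonal complement. Since $\operatorname{tr}G\le\Gamma_t$, (9) gives $k\lesssim\sqrt{\Gamma_t/\lambda}$.

Whp every run of $a$ consecutive rows of $I_t$ contains at least $\eta a/2$ sampled rows. So there are at least $\eta a/2$ disjoint pairs of sampled rows $p\le i<i'\le p'$ between the extreme rows of $I_{t+1}$. Write $\Delta=A_{i'}-A_i$ and $\Delta^p=A_{p'}-A_p\ge\Delta$.

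Assume $\Delta\neq0$, and put $v=\Delta/\|\Delta\|$ and $v^\perp=v-Q_kv$. Since the pairs are disjoint,
$$\sum_p\langle\Delta^p,v^\perp\rangle^2\le2(v^\perp)^\top Gv^\perp\le6\lambda .$$
Hence some pair has $\langle\Delta^p,v^\perp\rangle^2\le12\lambda/(\eta a)$. For this pair,
$$\|\Delta\|\le\langle\Delta^p,v\rangle\le\|Q_k\Delta^p\|+|\langle\Delta^p,v^\perp\rangle| .$$
Now (6) gives (10).

**Step 5: iterating.** Put $T=m+2E'$ and $y_t=\Gamma_t/T$. Apply (10) with $\lambda=T$ to each row and the median row, and sum. This gives
$$y_{t+1}\le K(1+y_t^{1/4})$$
for some $1\le K\lesssim1$. Consequently $y_{t+1}\le\max\{y_t/2,(4K)^{4/3}\}$. Since $y_1\le2n$, we obtain $\Gamma_{L+2}\lesssim T$.

In the last iteration, apply (10) with $\lambda=2E'+a^{4/5}T^{1/5}$. The resulting bound is $\lesssim E/a+(T/a)^{1/5}$. Since $a\le m$, this is $\lesssim E/a+(m/a)^{1/5}$. ∎

### 3.4 One round

A *round* constructs dictionaries, applies Proposition 7 to the rows, and then applies it to the columns. In this subsection and the next, $I$ and $J$ denote the groups at the start of the round.

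For powers of two $m$ and $m'$, let $\mathcal I_m$ be the set of row groups of size in $[m,2m)$. Define $\mathcal J_{m'}$ similarly for columns. Take one row sample and one column sample simultaneously. We describe the construction for each pair $m\ge m'$. For $m<m'$, exchange rows and columns throughout.

**Tiles.** List $\mathcal I_m$ in order as $I_1,I_2,\dots$. Merge the groups of $\mathcal J_{m'}$, in order and $m/m'$ at a time, into *bands* $B_1,B_2,\dots$. The last band may be incomplete. A *tile* is a set $I_a\times B_b$.

For a complete tile, let $\mu_{ab}$ be the average of $M$ over its sampled rows, or over the whole tile if $m\le\ell$. Put $\mu_{ab}=0$ if $a=0$ or $b=0$. Put $\mu_{ab}=1$ for all other indices that do not describe a complete tile.

By monotonicity, the oscillation of $M$ on tile $(a,b)$ is at most
$$D_{ab}=\mu_{a+1,b+1}-\mu_{a-1,b-1}.$$
These numbers telescope along each of the at most $2n/m$ diagonals, so
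$$\sum_{a,b}D_{ab}\le4n/m.\tag{11}$$

If $m\le\ell$, call every tile *flat*. Otherwise, whp every complete tile has at least $\eta m^2/2$ entries in sampled rows. Compute $\hat D_{ab}$ from $Y$ in place of $M$. By Hoeffding's inequality, whp
$$|\hat D_{ab}-D_{ab}|\le CL^2/m\le\ell/m.$$
Call the tile *flat* if $\hat D_{ab}\le2\ell/m$. Otherwise define its *level* $H$ as the least integer power of two that is at least $\max\{2\hat D_{ab},m/n\}$.

Flat tiles have $D_{ab}\le3\ell/m$. A tile of level $H$ has oscillation at most $H$, and
$$\max\{\ell/m,\ m/n\}\le H\le2.$$

There are at most $Cn/(mH)$ tiles of level $H$. If $H<2m/n$, this bounds the total number of tiles. Otherwise each such tile has $D_{ab}\ge H/8$, and (11) applies.

**Dictionaries.** For each level $H$, put
$$s=\max\{m',\ell/H\},\qquad\delta=(sH)^{-1/2}\le1 .$$
Then $s$ is a power of two between $m'$ and $m$. Cut the bands into *pieces* of $s/m'$ consecutive groups. Only the very last piece may be incomplete.

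- Give each $I\in\mathcal I_m$ the dictionary, of width $s$, consisting of the pieces in its level-$H$ tiles. Call its size $r_I$.
- If $s=m'$, also give each $J\in\mathcal J_{m'}$ the dictionary, of width $m$, consisting of the $I\in\mathcal I_m$ for which $I\times J$ lies in a level-$H$ tile. Call its size $r_J$.

Empty dictionaries are ignored. Each group receives $O(L^2)$ dictionaries in total.

Let $E_I$ and $E_J$ be the corresponding quantities in Proposition 7, with size parameters $m$ and $m'$. The tile count and Cauchy–Schwarz give
$$\sum_Ir_I,\ \sum_Jr_J\le Cn\delta^2,\qquad\sum_IE_I,\ \sum_JE_J\le Cn\delta.\tag{12}$$
Here we used $|\mathcal I_m|\le n/m$, $|\mathcal J_{m'}|\le n/m'$ and $m^{-1/2}\le s^{-1/2}\le\sqrt2\,\delta$.

### 3.5 The matrix is nearly constant on products of large cores

Let $I'\subseteq I$ and $J'\subseteq J$ be the cores at the end of the round. Call a core *large* if it contains more than half of its original group. A *block* is a product $I'\times J'$ of large cores. Let $\Omega$ be the union of all blocks, which is a submatrix. Let $\bar M$ be obtained on $\Omega$ by averaging $M$ over each block.

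**Proposition 8.** Whp, $\sum_{(i,j)\in\Omega}(M_{ij}-\bar M_{ij})^2\lesssim n\ell$.

*Proof.* There are $O(L^3)$ triples $(m,m',H)$, so we may treat them separately. By symmetry take $m\ge m'$.

By (11), flat tiles contribute at most $\sum4m^2D_{ab}^2\le48n\ell$. Now fix a level $H$.

**Case 1: $s>m'$.** Then $sH=\ell$. The incomplete piece contributes at most $2snH^2\le4n\ell$.

A complete piece $P$ has at least $s\ge\ell/2$ columns. Each column is sampled during the round with probability $O(L\eta)$, independently. So whp the unread part $P^\circ$ of every complete piece has size at least $s/2$.

Let $u_{iP}$ and $o_{iP}$ be the mean and the oscillation of row $i$ on $P^\circ$. Let $i^*$ be the median row of $I'$. Block averages minimize squared error, so we may instead use the constant $u_{i^*P}$ on all blocks inside $I'\times P$. The error of row $i$ is then at most
$$\sum_P2|P^\circ|\big(o_{iP}^2+(u_{iP}-u_{i^*P})^2\big)\le4sH+8\|A_i-A_{i^*}\|^2,$$
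because $o_{iP}\le H$ and $\sum_Po_{iP}\le1$. By (5) and (12), the sum over rows is
$$\lesssim n\ell+\sum_I(m+E_I)\lesssim n\ell.$$

**Case 2: $s=m'$.** Represent $M-\bar M$ on a block by a step function $f$ on $(0,1)^2$, with the largest rows and columns first. Then $f$ has mean zero and is nonincreasing in each variable. Define
$$U(x)=\frac1x\int_0^x\!\!\int_0^1f(u,v)\,dv\,du,\qquad V(y)=\frac1y\int_0^y\!\!\int_0^1f(u,v)\,du\,dv .$$
Both are nonnegative. Let $o(x)$ be the oscillation of $f(x,\cdot)$.

*A pointwise bound.* The value $f(x,y)$ is at most the average of $f$ on $(0,x)\times(0,y)$. Hence
$$f(x,y)-V(y)\le\frac1y\int_0^y\Big[\frac1x\int_0^xf(u,v)\,du-\int_0^1f(u,v)\,du\Big]dv\le\frac{U(x)}y .$$
The last step holds because the bracket is nonnegative and its integral over $(0,1)$ is $U(x)$. By symmetry, $f(x,y)\le U(x)+V(y)/x$. Also $f(x,y)\le U(x)+o(x)$. Therefore
$$f_+(x,y)\le U(x)+V(y)+g(x,y),\qquad g=\min\Big\{\frac{U(x)}y,\ \frac{V(y)}x,\ o(x)\Big\}.\tag{13}$$

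*Summing over blocks.* For a quantity $F$ defined on each block of the present class, write
$$[F]=\frac{mm'}n\sum_{\text{blocks}}F.$$
The error to be bounded is at most $4n\iint[f^2]$. We claim that
$$[U(x)^2]\lesssim\frac\delta x+x^{-1/5},\qquad[V(y)^2]\lesssim\min\Big\{\frac\delta y+y^{-1/5},\ H^{-1/2}\Big\},\tag{14}$$
$$[U(x)]\lesssim\sqrt n,\qquad[V(y)]\lesssim\sqrt n,\qquad[o(x)^2]\le\delta^{-2}.\tag{15}$$

Fix $I$. Let $\mathbf a(u)$ be the vector of row means $\int_0^1f(u,v)\,dv$, indexed by the blocks of this class in $I'$. The rows at positions $u$ and $1/2$ have depth at least $\frac m2\min(u,1-u)$. Since $|J'|>m'/2$, the vector $\sqrt{m'}\,|\mathbf a(u)-\mathbf a(1/2)|$ is coordinatewise at most three times their absolute profile difference.

The vector of values $U(x)$ equals
$$\frac1x\int_0^x\big(\mathbf a(u)-\mathbf a(\tfrac12)\big)du-\int_0^1\big(\mathbf a(u)-\mathbf a(\tfrac12)\big)du .$$
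Apply (5) and the triangle inequality for integrals. The singularities are of order $u^{-1/2}$ and $u^{-1/10}$ at each end, so they are integrable. We get
$$m'\sum_JU(x)^2\lesssim\min\Big\{\sqrt{r_I},\ \frac{E_I}{mx}+x^{-1/5}\Big\},\qquad\sqrt{m'}\sum_JU(x)\lesssim\sqrt{r_I}.$$
The transposed bounds hold for $V$.

By (12),
$$\frac mn\sum_I\sqrt{r_I}\le C\sqrt m\,\delta,\qquad \frac{m'}n\sum_J\sqrt{r_J}\le C\sqrt{m'}\,\delta=CH^{-1/2}.$$
Summing over groups now gives (14). It also gives $[U],[V]\lesssim\sqrt{mm'}\,\delta=\sqrt{m/H}\le\sqrt n$. Finally, for each $I$ we have $o(x)\le H$ and $\sum_Jo(x)\le1$. So $[o(x)^2]\le m'H=\delta^{-2}$, which completes (15).

*The corner estimate.* Fix $x,y$, and put
$$z=xy\,[g(x,y)^2],\qquad\rho=y/x,\qquad p=\min(x,y)^{-1/5}\ge1 .$$
We show that $z\lesssim\ell$, and may assume $z\ge1$.

The bounds $g\le U/y$ and $g\le V/x$, together with (14), give
$$z\lesssim\frac\delta y+\frac p\rho,\qquad z\lesssim\frac\delta x+p\rho,\qquad z\lesssim\rho H^{-1/2}.\tag{16}$$

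The bound $g\le o$, together with (15), gives $\delta\le\sqrt{xy/z}$. So the first inequality in (16) yields $z\lesssim(\rho z)^{-1/2}+p/\rho$. Thus either $\rho z^3\lesssim1$ or $\rho z\lesssim p$, and in both cases $\rho z\lesssim p$. In the same way, the second inequality yields $z/\rho\lesssim p$.

Multiply $\rho z\lesssim p$ by each of the two bounds on $z/\rho$. This gives
$$z\lesssim p,\qquad H\lesssim p^2/z^4.$$

Finally, $g^2\le H\min\{U/y,V/x\}$, so (15) gives $zp^5\lesssim H\sqrt n$. Combining the last three inequalities,
$$z^8\lesssim z^5p^3\lesssim\sqrt n.$$
Hence $z\lesssim n^{1/16}\le\ell$.

*Integration.* By (13), (14) and the corner estimate, $[f_+^2]\lesssim\ell/(xy)$. Use this when $x,y\ge1/n$. On the remaining region, of area at most $2/n$, use $[f^2]\le[1]\le n$. We obtain $\iint[f_+^2]\lesssim\ell$. The same argument applied to $-f(1-x,1-y)$ handles the negative part. ∎

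### 3.6 Proof of Theorem 2

**Estimating on $\Omega$.** At the end of each round we estimate $M$ on $\Omega$ by Haar thresholding, as in [18]. The estimate is only stored. It does not affect later rounds, so the independence property of Section 3.1 is preserved.

Arrange the cores in their list order, with rows and columns inside a core ordered by their input labels. In this arrangement $\bar M$ is nondecreasing in both indices. Pad $Y$, $M$ and $\bar M$, restricted to $\Omega$, with final rows and columns of ones, to size $2^L\times2^L$.

The orthonormal Haar basis consists of a constant matrix and, for each dyadic square of side $2^k\ge2$, three matrices with entries $\pm2^{-k}$ on the square and sum zero. Let $\vartheta$ and $\bar\vartheta$ be the coefficient vectors of $M$ and $\bar M$.

A coefficient of $\bar M$ attached to a square is at most $2^k$ times the oscillation on that square. For fixed $k$, these oscillations sum to at most $2\cdot2^{L-k}$, by telescoping along diagonals. The constant coefficient is at most $2^L$. Hence $\|\bar\vartheta\|_1\lesssim n$.

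All entries of $\Omega$ are unread. So whp every coefficient of $Y$ is within $L$ of the corresponding coefficient of $M$. Keep the coefficients of $Y$ that exceed $2L$ in absolute value, and set the others to zero. By Proposition 8, the squared error is at most
$$C\sum_\omega\min(\vartheta_\omega^2,L^2)\le C\|\vartheta-\bar\vartheta\|_2^2+CL\|\bar\vartheta\|_1\lesssim n\ell .$$

**Covering all entries.** A *run* consists of $2L+1$ rounds. It uses $O(L^2)$ samples and trisections. Whatever the data, a given row or column therefore leaves the groups with probability $O(L^2\eta)=O(1/L)$.

Suppose row $i$ and column $j$ stay in groups throughout the run. In any round in which $i$ does not end in a large core, the size of its group at least halves. This happens at most $L$ times, and the same holds for $j$. So $(i,j)\in\Omega$ in at least one round.

Perform $4L$ runs on the same data, with independent internal randomness. The analysis of each run is unchanged. For a given entry, the probability that its row or column leaves the groups in every run is at most $2^{-4L}\le n^{-4}$.

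Estimate each entry from the first set $\Omega$ that contains it, use zero if there is none, and clip to $[0,1]$. When all entries are covered, the total error is at most the sum of the errors of the $O(L^2)$ rounds. The risk is therefore $\lesssim n\ell\le2n^{17/16}$. The algorithm uses polynomially many sums, comparisons and eigendecompositions of matrices of order at most $n$.

**Tournaments.** Label the players by distinct binary strings of length $L$. For each bit, take the players with that bit equal to zero as rows and the others as columns. The resulting submatrix has independent observations. It is nondecreasing in both indices when rows are ordered by increasing strength and columns by decreasing strength.

Every pair of players occurs in one of these $L$ submatrices. Apply the estimator to each of them, and use $M_{ji}=1-M_{ij}$ and $M_{ii}=1/2$ for the remaining entries. This costs a further factor of at most $2L$. ∎
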